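\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ME}{\operatorname{ME}}
\newcommand{\MO}{\operatorname{MO}}

\title[Maximum entropy or minimal overlap]{Consistency under unknown overlaps:\\ maximum entropy or minimal overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
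Agents are associated with known proportions of a divisible resource, and the overlaps of their parts are unknown. Abraham and Avraham-Re'em (2026) characterized the maximum-entropy rule for this problem by \emph{resource consistency}: the shares add up when the resource is cut along the part of an agent. Their axiom also prescribes proportional estimates of the associations on the two sides of the cut, which is already an assumption of independence.

\smallskip

We remove this assumption and allow any estimate of the overlaps that does not change when agents merge. We prove that exactly two continuous, efficient, symmetric, null rules are then resource consistent: the maximum-entropy rule and O'Neill's (1982) minimal overlap rule. If the estimate is instead required not to change when agents leave, there is a continuum of such rules, and only the maximum-entropy rule is smooth.

\smallskip

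Both results rest on a classification of the continuous ways to build a joint distribution of events from their probabilities that commute with relabeling, marginalization, and conditioning. Each of them rounds the probabilities at random to a fixed closed set, and then draws the events independently.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Suppose that each of several agents is associated with a part of a divisible resource. The agents may be claimants to an object, museums visited by pass holders, or advertising channels seen by buyers. If the parts were known, every unit would be shared equally by the agents associated with it. When only their sizes are known, a division in this spirit has to rely on an estimate of the overlaps.

\smallskip

Take a garment with claims \((1,1/2,1/2)\). If the two halves are estimated to coincide, the division is \((2/3,1/6,1/6)\), as in the minimal overlap rule of \citet{ONeill}. If they are estimated to be independent, it is \((7/12,5/24,5/24)\), as in his method of random claims. If they are estimated to be disjoint, it is \((1/2,1/4,1/4)\), as in the Talmud rule. Every overlap between \(0\) and \(1/2\) fits the data.

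\smallskip

\citet{AA} proposed to settle the matter by \emph{resource consistency}. One cuts the resource into the part of an agent and its complement, solves the two smaller problems, and requires the shares to add up to the original ones. They proved that this singles out the maximum-entropy rule, which gives the second division above. To state the two smaller problems, however, their axiom rescales all the other associations by a common factor on each side. When some agent holds the whole resource, this forces the overlap of any two agents to be the product of their proportions. Thus independence enters through the axiom, and the following question remains.

\begin{prob}\label{prob:main}
Which rules are resource consistent when no formula for the overlaps is prescribed, and the estimates made in different problems are only required to agree with each other?
\end{prob}

\subsection{Resource consistency without proportionality}

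Write \([N]=\{1,\dots,N\}\). The domain of problems and its \emph{total association domain} are
\[\Omega_N=\Big\{w\in[0,1]^N:\sum\nolimits_iw_i\ge1\Big\},\qquad \Omega_N^{\mathrm{tot}}=\Big\{w\in\Omega_N:\max\nolimits_iw_i=1\Big\}.\]
A \emph{rule} \(R\) assigns shares \(R(w)\in[0,1]^N\) to every \(w\in\Omega_N\), for every \(N\ge1\). It is \emph{efficient} if \(\sum_iR_i(w)=1\), \emph{symmetric} if \(w_i=w_j\) implies \(R_i(w)=R_j(w)\), \emph{null} if \(w_i=0\) implies \(R_i(w)=0\), and \emph{continuous} if it is continuous on each \(\Omega_N\).

\smallskip

A \emph{reconstruction} \(U\) assigns to every \(w\in\Omega_N\) a monotone, subadditive set function \(U_w\) on the subsets of \([N]\), with
\[U_w(\emptyset)=0,\qquad U_w(\{i\})=w_i,\qquad U_w([N])=1.\]
We read \(U_w(A)\) as the estimated size of the part covered by the members of \(A\). These estimates need not come from an actual arrangement of the parts. The estimated overlaps are
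\[o_{ij}=o_{ij}(w)=w_i+w_j-U_w(\{i,j\}).\]
For \(0<w_j<1\), they give the normalized associations on the part of \(j\) and on its complement:
\begin{equation}\label{eq:parts}
w^{j+}=\Big(\frac{o_{ij}}{w_j}\Big)_{i\in[N]},\qquad w^{j-}=\Big(\frac{w_i-o_{ij}}{1-w_j}\Big)_{i\in[N]}.
\end{equation}
Both vectors lie in \([0,1]^N\), and their \(j^{\mathrm{th}}\) coordinates are \(1\) and \(0\).

\begin{defn}
A rule \(R\) is \emph{resource consistent with respect to \(U\)} if, whenever \(w\in\Omega_N\) and \(0<w_j<1\), we have \(w^{j-}\in\Omega_N\) and
\begin{equation}\label{eq:rc}
R(w)=w_jR(w^{j+})+(1-w_j)R(w^{j-}).
\end{equation}
\end{defn}

The axiom of \citet{AA} is \eqref{eq:rc} with overlaps of the form \(c_jw_iw_j\). In place of this form, we ask that treating a group as a single agent should not alter the estimates.

\begin{defn}
A reconstruction is \emph{merger consistent} if for every \(w\in\Omega_N\) and every ordered partition \((A_1,\dots,A_M)\) of \([N]\) into nonempty sets, the problem \(z=(U_w(A_1),\dots,U_w(A_M))\) satisfies
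\[U_z(B)=U_w\Big(\bigcup\nolimits_{m\in B}A_m\Big),\qquad B\subseteq[M].\]
\end{defn}

For instance, if two museums are counted as one, with their estimated number of distinct visitors, then all remaining estimates stay as they were. Partitions into singletons are allowed, so the estimates do not depend on the labels of the agents. The condition does not say that a merger preserves the shares.

\subsection{The two rules}\label{sec:two}

An \emph{overlap model} is the distribution \(\PP\) of a nonempty random set \(S\subseteq[N]\), the agents associated with a random unit. It is \emph{admissible} for \(w\) if \(\PP(i\in S)=w_i\) for all \(i\). Equal division under \(\PP\) gives the shares
\[\Phi_i(\PP)=\EE\big[\one_{\{i\in S\}}/|S|\big].\]
If \(\sum_iw_i=1\), the only admissible model is supported on singletons, and both rules below return \(w\).

\smallskip

Let \(\DD_r\) be the distribution in which the agents belong to \(S\) independently, with probabilities \(r_i\). For \(\sum_iw_i>1\), the \emph{max-entropy rule} is
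\[\ME(w)=\Phi\big(\DD_{cw}(\,\cdot\mid S\ne\emptyset)\big),\quad\text{where }c\in(0,1]\text{ solves }c=1-\prod\nolimits_i(1-cw_i).\]
This model has the largest Shannon entropy among the admissible ones \citep[Thm.~3.2]{AA}.

\smallskip

In a \emph{nested model}, agent \(i\) holds the initial piece \([0,s_i]\) of a common segment, together with a private part of size \(p_i\ge0\), where
\begin{equation}\label{eq:nested}
\max\nolimits_ks_k+\sum\nolimits_kp_k=1,\qquad p_i>0\ \Longrightarrow\ s_i=\max\nolimits_ks_k.
\end{equation}
The \emph{minimal overlap rule} \(\MO\) is equal division under the admissible nested model \citep[\S2.1.9]{Thomson}. Our main result answers Problem~\ref{prob:main}.

\begin{mainthm}[see \S\ref{sec:proofs}]\label{main:two}
A continuous, efficient, symmetric, null rule is resource consistent with respect to some merger consistent reconstruction if and only if it is the max-entropy rule or the minimal overlap rule.
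\end{mainthm}

In the garment example, the two half-claims must therefore overlap in a quarter or in a half. No compromise between the two rules is consistent.

\subsection{Population consistency and rounding}\label{sec:rounding}

The population can also be reduced by letting agents leave, and discarding the units that no remaining agent covers.

\begin{defn}
A reconstruction is \emph{population consistent} if for every \(w\in\Omega_N\) and every list \(i_1,\dots,i_M\) of distinct agents with \(e=U_w(\{i_1,\dots,i_M\})>0\), the problem \(z=(w_{i_1}/e,\dots,w_{i_M}/e)\) satisfies
\[U_z(B)=U_w(\{i_m:m\in B\})/e,\qquad B\subseteq[M].\]
\end{defn}

This again includes invariance under relabeling. Call a rule \emph{smooth at ties} if \((u,v)\mapsto R_1(1,u,v)\) is differentiable at \((u,u)\) for every \(0<u<1\).

\begin{mainthm}[see \S\ref{sec:proofs}]\label{main:smooth}
There is a continuum of continuous, efficient, symmetric, null rules that are resource consistent with respect to some population consistent reconstruction. Among all such rules, exactly one is smooth at ties, namely the max-entropy rule.
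\end{mainthm}

On the total association domain, either consistency condition gives \(o_{ij}=C(w_i,w_j)\) for \(i\ne j\) (Lemma~\ref{lem:bilateral}). Here \(C\) is an \emph{overlap function}, meaning a symmetric function on \([0,1]^2\) with
\[\max\{u+v-1,0\}\le C(u,v)\le\min\{u,v\}.\]
Cuts made with an overlap function stay in the total association domain. We say that a rule on this domain is \emph{resource consistent with respect to \(C\)} if \eqref{eq:rc} holds for these cuts. We determine all continuous solutions.

\begin{defn}\label{dfn:rounding}
Let \(Z_1,Z_2,\dots\) be independent and uniform on \([0,1]\). A \emph{rounding scheme} consists of a closed set \(I\) with \(\{0,1\}\subseteq I\subseteq[0,1]\) and, for each component \(g\) of \([0,1]\setminus I\), called a \emph{gap}, a \emph{threshold} \(V_g\) chosen from the variables \(Z_k\) and \(1-Z_k\), with repetitions allowed. Put \(F(u)=u\) for \(u\in I\), and for \(u\) in a gap \(g=(a,b)\) put
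\begin{equation}\label{eq:round}
F(u)=a+(b-a)\one_{\{V_g\le(u-a)/(b-a)\}}.
\end{equation}
Given \(F\), let the agents belong to \(S\) independently, with probabilities \(F(w_i)\). Equal division under this model, for \(w\in\Omega_N^{\mathrm{tot}}\), is a \emph{rounding rule}.
\end{defn}

The choice \(I=[0,1]\) gives independent associations, and \(I=\{0,1\}\) gives nested ones.

\begin{mainthm}[see \S\ref{sec:classification}]\label{main:round}
On the total association domain, a continuous, efficient, symmetric, null rule is resource consistent with respect to some overlap function if and only if it is a rounding rule.
\end{mainthm}

Unlike the theorem of Abraham and Avraham-Re'em, ours assume continuity and use arbitrarily large populations. We do not know whether continuity can be dropped, and we do not list all the rules of Theorem~\ref{main:smooth} outside the total association domain.

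\subsection{Related literature}

\subsubsection{Unknown overlaps}

The closest work is \citet{AA}. We take from it the framework, the idea of cutting along an association, the max-entropy rule, and the use of efficiency at the end of the proof of Proposition~\ref{prop:me}.

\subsubsection{Claims problems}

\citet{AM} found the consistent extension of one prescribed two-claimant rule, and \citet{Young} then described all continuous, symmetric, consistent rules. We take the corresponding step for resource consistency. Other classifications by consistency and invariance axioms are those of \citet{Moulin2000} and \citet{Schlegel}. The minimal overlap rule was characterized by different axioms in \citet{AMS}. Invariance of the \emph{awards} under merging and splitting leads to the proportional rule \citep{ONeill}.

\subsubsection{Maximum entropy}

\citet{SJ} and \citet{Csiszar} derive maximum entropy from axioms on inference under general linear constraints. Whether the system independence axiom of Shore and Johnson presupposes the product distribution has long been debated \citep{Uffink,JK}. In the assignment problem of \citet{Moulin2016}, the product assignment is required in unconstrained problems. Here the data are the marginals alone, and no axiom refers to a product distribution or to an objective function.

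\subsubsection{Invariance under conditioning}

Conditioning a copula on a tail event of one of its variables is studied by \citet{Mesiar}, and \citet{DJ} characterize the bivariate copulas that are invariant under it. The two-variable argument in Appendix~\ref{app:thresholds} is a result of that kind. Our problem differs in that the conditioning event belongs to a third agent, and \(C\) is not assumed to be a copula, or even monotone. Our main tool is the representation of exchangeable sequences due to \citet{deFinetti}.

\subsection{Organization}

Section~\ref{sec:cuts} relates cuts to overlap models and checks the axioms for the two rules. Section~\ref{sec:total} proves Theorem~\ref{main:round}. Section~\ref{sec:full} passes to the full domain and proves Theorems~\ref{main:two} and~\ref{main:smooth}. Appendix~\ref{app:definetti} derives the form of de Finetti's theorem that we use, and Appendix~\ref{app:thresholds} determines the joint distribution of the thresholds.

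\section{Cuts and overlap models}\label{sec:cuts}

\subsection{From cuts to models}

Fix \(w\) and an ordering of the agents. Cut the resource along the first agent by \eqref{eq:parts}, cut each resulting piece along the second agent, and so on. A cut is skipped on a piece where the coordinate of the agent is already \(0\) or \(1\).

\begin{lem}\label{lem:cuts}
Let \(R\) be efficient, symmetric, null, and resource consistent with respect to \(U\). Then the successive cuts produce a model \(\PP\) that is admissible for \(w\), and \(R(w)=\Phi(\PP)\). If \(j\) is first in the ordering, then \(\PP(j,k\in S)=o_{jk}(w)\) for every \(k\). The same holds on the total association domain with an overlap function in place of \(U\).
\end{lem}

\begin{proof}
If \(w_i=0\) then \(o_{ij}=0\), and if \(w_i=1\) then \(o_{ij}=w_j\). Hence a cut preserves every coordinate in \(\{0,1\}\), and the vector of each final piece is the indicator of a set. This set is nonempty because the vector lies in \(\Omega_N\). Let \(\PP\) give each set the size of its piece. The identity \(w=w_jw^{j+}+(1-w_j)w^{j-}\) shows that \(\PP\) is admissible for \(w\), and that its conditional distribution on any intermediate piece is admissible for the vector of that piece. This gives \(\PP(j,k\in S)=o_{jk}\) when \(0<w_j<1\); for \(w_j\in\{0,1\}\) the equality is immediate. On an indicator vector, efficiency, symmetry, and nullity force equal division, so repeated use of \eqref{eq:rc} gives \(R(w)=\Phi(\PP)\).
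\end{proof}

At this stage \(\PP\) may depend on the ordering.

\begin{lem}\label{lem:bilateral}
Let \(U\) be merger consistent or population consistent. Then \(C(u,v)=o_{23}(1,u,v)\) is an overlap function, and \(o_{ij}(w)=C(w_i,w_j)\) for \(w\in\Omega_N^{\mathrm{tot}}\) and \(i\ne j\). If \(U\) is merger consistent, the operation \(u\oplus v=u+v-C(u,v)\) is associative.
\end{lem}

\begin{proof}
The bounds on \(C\) follow from monotonicity and subadditivity, and its symmetry from relabeling. If \(w_i=1\) or \(w_j=1\), both \(o_{ij}(w)\) and \(C(w_i,w_j)\) equal \(\min\{w_i,w_j\}\). Otherwise some third agent \(k\) has \(w_k=1\). The partition \(([N]\setminus\{i,j\},\{i\},\{j\})\), or the list \(k,i,j\), then reduces \(w\) to \((1,w_i,w_j)\) and preserves the overlap. Finally, let \(w=(1,u,v,x)\). Merging agents \(2,3\), or agents \(3,4\), shows that \(U_w(\{2,3,4\})\) equals both \((u\oplus v)\oplus x\) and \(u\oplus(v\oplus x)\).
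\end{proof}

\subsection{From models to cuts}

A \emph{merger} of a model is the distribution of \(\{m:S\cap A_m\ne\emptyset\}\) for an ordered partition \((A_m)\). A \emph{restriction} is the distribution of \(S\cap A\) given that it is nonempty, with the members of \(A\) listed in any order. We condition only on events of positive probability.

\begin{lem}\label{lem:family}
Let \(\mathcal M\) be a family of models that is compact for each \(N\) and contains exactly one admissible model \(\PP_w\) for each \(w\in\Omega_N\). Suppose that it is closed under restrictions and under conditioning on \(\{j\in S\}\) and \(\{j\notin S\}\). Then \(R(w)=\Phi(\PP_w)\) is continuous, efficient, symmetric, null, and resource consistent with respect to \(U_w(A)=\PP_w(S\cap A\ne\emptyset)\). This reconstruction is population consistent, and it is merger consistent if \(\mathcal M\) is closed under mergers.
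\end{lem}

\begin{proof}
The two conditioned models have marginals \(w^{j+}\) and \(w^{j-}\), so they are \(\PP_{w^{j+}}\) and \(\PP_{w^{j-}}\). Since \(\Phi\) is affine, \eqref{eq:rc} follows. In the same way, a restriction or a merger of \(\PP_w\) that lies in \(\mathcal M\) is the model of the reduced problem. This gives the consistency of \(U\), and relabeling gives symmetry. Efficiency and nullity hold for \(\Phi\). The map \(w\mapsto\PP_w\) is continuous, being the inverse of a continuous bijection on a compact set.
\end{proof}

\begin{prop}\label{prop:exist}
Each of \(\ME\) and \(\MO\) is continuous, efficient, symmetric, null, and resource consistent with respect to a reconstruction that is both merger and population consistent.
\end{prop}

\begin{proof}
For \(\ME\), let \(\mathcal M\) consist of the models \(\DD_r(\,\cdot\mid S\ne\emptyset)\) with \(r\ne0\), and the models supported on singletons. It is compact, since limits as \(r\to0\) are of the second kind. Each kind is preserved by conditioning, restrictions, and mergers. A model of the first kind is admissible for \(w\) exactly when \(r=cw\) and \(c\in(0,1]\) is a zero of
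\[c\mapsto\DD_{cw}(S\ne\emptyset)-c.\]
This function is concave, vanishes at \(0\) with slope \(\sum_iw_i-1\), and is nonpositive at \(1\). So it has exactly one zero in \((0,1]\) when \(\sum_iw_i>1\), and Lemma~\ref{lem:family} applies.

\smallskip

For \(\MO\), let \(\mathcal M\) be the compact family of nested models. Suppose \(w_1=\max_iw_i\) and put \(\tau=\max_is_i\). Admissibility means that \(\tau\le w_1\) and
\[s_i=\min\{w_i,\tau\},\qquad p_i=(w_i-\tau)_+,\qquad w_1+\sum\nolimits_{i\ge2}(w_i-\tau)_+=1.\]
For \(w_1<1\) there is exactly one such \(\tau\). For \(w_1=1\) all solutions give the same model, in which \(i\) holds \([0,w_i]\). Up to normalization, conditioning on \(j\in S\), conditioning on \(j\notin S\), and merging a set \(A\) replace the parameters by
\[\big(\min\{s_i,s_j\},\,p_i\one_{\{i=j\}}\big),\qquad\big((s_i-s_j)_+,\,p_i\one_{\{i\ne j\}}\big),\qquad\Big(\max_{i\in A}s_i,\,\sum_{i\in A}p_i\Big),\]
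respectively, and a restriction deletes coordinates. All these operations preserve the implication in \eqref{eq:nested}, so Lemma~\ref{lem:family} applies again.
\end{proof}

\section{The total association domain}\label{sec:total}

\subsection{Coherent couplings}

Resource consistency is a condition on shares. We first show that it determines entire distributions.

\begin{defn}
A \emph{coherent system} assigns to every \(u\in[0,1]^n\), \(n\ge1\), a distribution \(\QQ_u\) of a vector \(X\in\{0,1\}^n\) with mean \(u\), such that:
\begin{enumerate}
\item for distinct \(i_1,\dots,i_m\), the vector \((X_{i_1},\dots,X_{i_m})\) has distribution \(\QQ_{(u_{i_1},\dots,u_{i_m})}\);
\item given the values of some coordinates, the others have distribution \(\QQ_{u'}\), where \(u'\) is their conditional mean.
\end{enumerate}
Its overlap function is \(C(u,v)=\QQ_{(u,v)}(X_1=X_2=1)\). The system is \emph{continuous} if \(C\) is.
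\end{defn}

We identify \(X\) with the set \(S=\{i:X_i=1\}\).

\begin{prop}\label{prop:commute}
Let \(R\) be an efficient, symmetric, null rule on the total association domain, resource consistent with respect to \(C\). Then there is a coherent system with overlap function \(C\) such that \(R(w)=\Phi(\QQ_w)\). In particular,
\begin{equation}\label{eq:reveal}
R_1(1,u,v)=1-\frac{u+v}{2}+\frac{C(u,v)}{3}.
\end{equation}
\end{prop}

\begin{proof}
Successive cuts with \(C\) make sense for every \(u\in[0,1]^n\). For an ordering \(\pi\), they give a distribution \(\QQ_u^\pi\) with mean \(u\), possibly charging the empty set. Adding \(k\ge1\) agents with total association does not affect the cuts, so by Lemma~\ref{lem:cuts},
\[\sum_{m=1}^n\frac{\QQ_u^\pi(i\in S,\,|S|=m)}{k+m}=R_i(u,\underbrace{1,\dots,1}_{k}),\qquad i\in[n].\]
The functions \(k\mapsto1/(k+m)\) are linearly independent on the positive integers. Hence the numerators do not depend on \(\pi\). For \(n\le3\) they determine the distribution: they include the probabilities of the singletons and of \([n]\), and for \(n=3\) the three pairwise sums of the probabilities of the two-element sets. Thus \(\QQ_u^\pi=\QQ_u\) does not depend on \(\pi\) when \(n\le3\).

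\smallskip

For general \(n\), consider two consecutive cuts, along \(i\) and \(j\), of a piece with vector \(v\). The relative sizes of the resulting pieces are given by \(\QQ_{(v_i,v_j)}\). The coordinate of another agent \(l\) on these pieces is computed from \(v_i,v_j,v_l\) alone, so it is the conditional mean of the third coordinate of \(\QQ_{(v_i,v_j,v_l)}\) given the first two. Neither quantity changes when the two cuts are exchanged. Therefore \(\QQ_u^\pi\) never depends on \(\pi\). Property (1) follows by cutting first along \(i_1,\dots,i_m\), and property (2) by cutting first along the given coordinates. Equal division under \(\QQ_{(1,u,v)}\) gives \eqref{eq:reveal}.
\end{proof}

\subsection{The classification}\label{sec:classification}

\begin{thm}\label{thm:coherent}
The continuous coherent systems are exactly the systems
\begin{equation}\label{eq:mixture}
\QQ_u(X=x)=\EE\Big[\prod\nolimits_iF(u_i)^{x_i}\big(1-F(u_i)\big)^{1-x_i}\Big]
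\end{equation}
in which \(F\) comes from a rounding scheme.
\end{thm}

Fix a continuous coherent system. By de Finetti's theorem (Appendix~\ref{app:definetti}), formula \eqref{eq:mixture} holds for some family \((F(u))_{u\in[0,1]}\) of random variables with values in \([0,1]\). All relations between random variables below hold almost surely. We have
\[\EE[F(u)]=u,\qquad\EE[F(u)F(v)]=C(u,v),\]
so \(F(0)=0\), \(F(1)=1\), and \(u\mapsto F(u)\) is continuous in \(L^2\).

\smallskip

A \emph{monomial} is a finite product of factors \(F(t)\) and \(1-F(t)\), with possibly different values of \(t\). For a bounded \(B\ge0\) with \(\EE[B]>0\), write \(\EE_B[Y]=\EE[BY]/\EE[B]\), and let \(\PP_B\) be the corresponding probability. By \eqref{eq:mixture}, conditioning on coordinates of \(X\) amounts to weighting by a monomial. So property (2) gives, for every monomial \(B\) with \(\EE[B]>0\),
\begin{equation}\label{eq:tilt}
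\EE_B[F(u)F(v)]=C\big(\EE_B[F(u)],\EE_B[F(v)]\big),\qquad u,v\in[0,1].
\end{equation}
If \(F(u)\) and \(F(v)\) have the same mean under \(\PP_B\), expanding the square shows that \(\EE_B[(F(v)-F(u))^2]=0\). Hence, for every monomial \(B\) and every difference \(\Delta=F(v)-F(u)\),
\begin{equation}\label{eq:ties}
\EE[B\Delta]=0\quad\Longrightarrow\quad B\Delta=0.
\end{equation}

The main step is to derive monotonicity from this property.

\begin{lem}\label{lem:monotone}
If \(u<v\), then \(F(u)\le F(v)\).
\end{lem}

\begin{proof}
We use only \eqref{eq:ties}, the means, and \(L^2\) continuity. Let \(G\) be \(F\) or \(1-F\), and let \(B,\Delta\) be as in \eqref{eq:ties}. The intermediate value theorem and \eqref{eq:ties} give the following principle.
\begin{itemize}
\item[(\(*\))] If \(\EE[BG(x_0)\Delta]<0\le\EE[BG(x_1)\Delta]\), then \(G(x)=0\) on the event \(\{B\Delta\ne0\}\) for some \(x\ne x_0\) in the closed interval between \(x_0\) and \(x_1\).
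\end{itemize}
Suppose that the lemma fails for \(u<v\).

\smallskip

\emph{Step 1: there are \(t<s\) and an event \(H\) of positive probability on which \(F(t)>0=F(s)\).} Put \(\Delta=F(v)-F(u)\), so that \(\EE[(F(u)-F(v))_+\Delta]<0\). By Bernstein approximation, \((F(u)-F(v))_+\) is a uniform limit of nonnegative combinations of monomials. Thus some monomial has negative expectation against \(\Delta\). Take one with the fewest factors. Since \(\EE[\Delta]>0\), it has the form \(BG(t)\), where
\[\EE[BG(t)\Delta]<0\le\EE[B\Delta].\]
We may assume \(G=F\): replacing the family \(F(x)\) by \(1-F(1-x)\) preserves the monomials, the differences, and the three properties in use. Apply (\(*\)) with \(x_0=t\) and \(x_1=1\). It gives \(s>t\) with \(F(s)=0\) on \(\{B\Delta\ne0\}\). Take \(H=\{BF(t)\Delta\ne0\}\).

\smallskip

\emph{Step 2: there is \(r<s\) with \(F(r)=1\) on \(H\).} Now put \(\Delta=F(s)-F(t)\). The sequence \(\EE[(1-F(s))^q\Delta]\) starts at \(s-t>0\) and tends to \(-\EE[F(t)\one_{\{F(s)=0\}}]<0\). Choose \(q\) so that it is nonnegative at \(q\) and negative at \(q+1\). Apply (\(*\)) with \(B=(1-F(s))^q\), \(G=1-F\), \(x_0=s\), and \(x_1=0\). Since \(B\Delta\ne0\) on \(H\), this gives the required \(r\).

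\smallskip

\emph{Step 3: a contradiction.} The function \(h(x)=\EE[F(x)\mid H]\) is continuous, with \(h(r)=1\) and \(h(s)=0\). Shrinking \([r,s]\), we may keep these two values and assume that \(0<h<1\) on \((r,s)\). Put
\[\Delta=F(s)-F(r),\qquad B_{p,q}=F(r)^p\big(1-F(s)\big)^q,\qquad e_{p,q}=\EE[B_{p,q}\Delta].\]
On \(H\) we have \(B_{p,q}\Delta=-1\). Everywhere we have \(\Delta\le1-F(r)\) and \(\Delta\le F(s)\), so the inequality \(x^p(1-x)\le1/(p+1)\) on \([0,1]\) gives \(B_{p,q}\Delta\le1/(\max\{p,q\}+1)\). Hence \(e_{p,q}<0\) whenever \(p+q\) is large. As \(e_{0,0}=s-r>0\), there are \(p,q\) with
\[e_{p,q}\ge0,\qquad e_{p+1,q}<0,\qquad e_{p,q+1}<0.\]
Fix \(y\in(r,s)\). One of \(\EE[B_{p,q}F(y)\Delta]\) and \(\EE[B_{p,q}(1-F(y))\Delta]\) is nonnegative, since their sum is \(e_{p,q}\). In the first case, (\(*\)) with \(x_0=r\) gives \(x\in(r,y]\) with \(h(x)=0\). In the second, (\(*\)) with \(x_0=s\) gives \(x\in[y,s)\) with \(h(x)=1\). Both contradict the choice of \([r,s]\).
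\end{proof}

Put \(D(u)=C(u,u)-u^2=\operatorname{Var}F(u)\) and \(I=\{u:D(u)=0\}\). The set \(I\) is closed and contains \(0\) and \(1\), and \(F(u)=u\) for \(u\in I\).

\begin{lem}\label{lem:gaps}
For each gap \(g\) of \(I\) there is a uniform random variable \(V_g\) such that \eqref{eq:round} holds for every \(u\) in the closure of \(g\).
\end{lem}

\begin{proof}
We first show that \(F(u)\in I\) for every \(u\). Given \(F(u)\), draw a binomial variable \(K_n\) with parameters \(n\) and \(F(u)\), and put \(M_n=\EE[F(u)\mid K_n]\). Conditioning on a value of \(K_n\) is weighting by a monomial, so by \eqref{eq:tilt} the conditional variance of \(F(u)\) is \(D(M_n)\). Therefore
\[\EE[D(M_n)]=\EE\big[(F(u)-M_n)^2\big]\le\EE\big[(F(u)-K_n/n)^2\big]\le\frac1{4n}.\]
Thus \(M_n\to F(u)\) in \(L^2\), and the continuity of \(D\ge0\) gives \(D(F(u))=0\).

\smallskip

Now let \(g=(a,b)\) and \(u\in[a,b]\). Lemma~\ref{lem:monotone} gives \(a=F(a)\le F(u)\le F(b)=b\), so \(F(u)\in\{a,b\}\). The events \(H_s=\{F(a+s(b-a))=b\}\), \(s\in[0,1]\), increase with \(s\) up to null sets, and \(\PP(H_s)=s\) because \(\EE[F(u)]=u\). Let \(V_g\) be the infimum of the rational \(s\) for which \(H_s\) occurs. Then \(\{V_g<s\}\subseteq H_s\subseteq\{V_g\le s\}\) up to null sets, which proves the lemma.
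\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Given a continuous coherent system, Lemma~\ref{lem:gaps} provides \(I\) and the thresholds. In Appendix~\ref{app:thresholds} we show that their joint distribution is as in Definition~\ref{dfn:rounding}.

\smallskip

Conversely, fix a rounding scheme. The system \eqref{eq:mixture} has the right means and satisfies (1). It is continuous because \(\EE|F(u)-F(v)|=|u-v|\). For (2) it suffices to condition on one coordinate, that is, to weight by \(B=F(t)\) or \(B=1-F(t)\). This weight depends on at most one variable \(Z_k\). Under \(\PP_B\) the variables \(Z_1,Z_2,\dots\) remain independent, and only the distribution of \(Z_k\) changes. Its new distribution function \(\varphi\) is continuous, so \(Z_k'=\varphi(Z_k)\) is uniform, and \(\PP_B\)-almost surely
\[\{Z_k\le s\}=\{Z_k'\le\varphi(s)\},\qquad\{1-Z_k\le s\}=\{1-Z_k'\le1-\varphi(1-s)\}.\]
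Let \(F'\) be the same scheme with \(Z_k'\) in place of \(Z_k\). Then for every \(u\) there is \(u'\) with \(F(u)=F'(u')\) under \(\PP_B\), and taking means gives \(u'=\EE_B[F(u)]\). This is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:round}]
If \(R\) is continuous, so is \(C\) by \eqref{eq:reveal}. Proposition~\ref{prop:commute} and Theorem~\ref{thm:coherent} then show that \(R\) is a rounding rule. Conversely, a rounding rule \(\Phi(\QQ_w)\) is continuous, efficient, symmetric, and null by \eqref{eq:mixture}. By coherence, conditioning \(\QQ_w\) on \(X_j\) gives \(\QQ_{w^{j+}}\) and \(\QQ_{w^{j-}}\), so \eqref{eq:rc} holds.
\end{proof}

\subsection{Independent and nested associations}

\begin{cor}\label{cor:two}
Let \(C\) be the overlap function of a rounding scheme.
\begin{enumerate}
\item If \(C\) is differentiable at \((u,u)\) for every \(0<u<1\), then \(I=[0,1]\) and \(C(u,v)=uv\).
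\item If \(u\oplus v=u+v-C(u,v)\) is associative, then either \(I=[0,1]\) and \(C(u,v)=uv\), or \(I=\{0,1\}\) and \(C(u,v)=\min\{u,v\}\).
\end{enumerate}
\end{cor}

\begin{proof}
For a gap \((a,b)\), formula \eqref{eq:round} gives
\begin{equation}\label{eq:kink}
C(u,v)=b\min\{u,v\}+a\max\{u,v\}-ab,\qquad u,v\in[a,b].
\end{equation}
This is not differentiable on the diagonal, which proves (1).

\smallskip

For (2), consider the commutative and associative operation
\[T(x,y)=1-\big((1-x)\oplus(1-y)\big)=\EE\big[(1-F(1-x))(1-F(1-y))\big],\]
and the set
\[J=\{x\in(0,1]:1-x\in I\}=\{x\in(0,1]:T(x,x)=x^2\}.\]
For \(\gamma\in J\) we have \(T(\gamma,y)=\gamma y\) for all \(y\), so associativity gives \(T(\gamma x,\gamma x)=\gamma^2T(x,x)\). Hence a point \(x\in(0,1]\) lies in \(J\) if and only if \(\gamma x\) does. It follows that \(J\cup J^{-1}\) is a closed multiplicative subgroup of \((0,\infty)\). So \(J\) is \((0,1]\), or \(\{1\}\), or \(\{1,\theta,\theta^2,\dots\}\) with \(0<\theta<1\). In the last case \((0,1-\theta)\) is a gap, on which \(u\oplus v=\max\{u,v\}+\theta\min\{u,v\}\) by \eqref{eq:kink}. For small \(u>0\) this gives
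\[(u\oplus u)\oplus2u=(2+\theta+\theta^2)u\ne(2+2\theta)u=u\oplus(u\oplus2u).\]
Only the first two cases remain.
\end{proof}

\section{The full domain}\label{sec:full}

In \S\S\ref{sec:three}--\ref{sec:mo}, the reconstruction \(U\) is merger consistent or population consistent, and \(C\) is its overlap function from Lemma~\ref{lem:bilateral}. The rule \(R\) is continuous, efficient, symmetric, null, and resource consistent with respect to \(U\). We show that each of the two functions in Corollary~\ref{cor:two} leads to a single rule. With the convention \(w^{j+}=w\) when \(w_j=1\), nullity and \eqref{eq:rc} give
\begin{equation}\label{eq:own}
R_j(w)=w_jR_j(w^{j+}),\qquad w_j>0.
\end{equation}

\subsection{Three agents}\label{sec:three}

\begin{lem}\label{lem:three}
Let \(w\in\Omega_3\) and \(t=1-w_1-w_2-w_3+o_{12}+o_{13}+o_{23}\). There is an admissible model with pairwise overlaps \(o_{ij}\) and triple overlap \(t\). For \(\{j,k,l\}=[3]\),
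\begin{equation}\label{eq:three}
R_j(w)=w_j-\frac{o_{jk}+o_{jl}}2+\frac t3,\qquad\text{and}\qquad t=w_j\,C\Big(\frac{o_{jk}}{w_j},\frac{o_{jl}}{w_j}\Big)\ \text{ if }w_j>0.
\end{equation}
\end{lem}

\begin{proof}
Let \(\PP^j\) be a model from Lemma~\ref{lem:cuts} with \(j\) first, and put \(t_j=\PP^j(S=[3])\). In this model the overlaps involving \(j\) are \(o_{jk}\) and \(o_{jl}\). By inclusion--exclusion, the third overlap is \(o_{kl}+t_j-t\). If \(w_j>0\), the part of \(j\) is a problem with total association, so \(t_j=w_jC(o_{jk}/w_j,o_{jl}/w_j)\). Computing the share of \(k\) under \(\PP^k\) and under \(\PP^j\), we get
\[R_k(w)=w_k-\frac{o_{jk}+o_{kl}}2+\frac{t_k}3=w_k-\frac{o_{jk}+o_{kl}+t_j-t}2+\frac{t_j}3.\]
Thus \(2t_k+t_j=3t\) for all \(j\ne k\), and so \(t_1=t_2=t_3=t\).
\end{proof}

\subsection{The max-entropy rule}

In the independent case, the proportionality assumed by \citet{AA} can be deduced.

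\begin{lem}\label{lem:prop3}
If \(C(u,v)=uv\), then for every \(w\in\Omega_3\) with positive coordinates there is \(c\ge0\) such that \(o_{ij}=cw_iw_j\) for \(i\ne j\), and \(t=c^2w_1w_2w_3\).
\end{lem}

\begin{proof}
By \eqref{eq:three} we have \(tw_j=o_{jk}o_{jl}\), so the formula for \(t\) follows from the one for the overlaps. Take \(c=1\) on the total association domain, and otherwise \(c=0\) if \(\sum_iw_i=1\). It remains to treat the convex set \(W=\{w\in(0,1)^3:\sum_iw_i>1\}\). Put
\[\lambda(w)=\min\nolimits_j\big(w_j-R_j(w)\big).\]
If \(t=0\), two of the overlaps vanish, and \(\lambda(w)=0\). If \(t>0\), all overlaps are positive, and the conclusion holds with \(c=t^2/(o_{12}o_{13}o_{23})\). In this case \(\sum_iw_i-1\le o_{12}+o_{13}+o_{23}\le3c\), and since every overlap is at least \(t\),
\[\lambda(w)\ge\frac{2t}3\ge\frac2{27}\Big(\sum\nolimits_iw_i-1\Big)^2w_1w_2w_3.\]
So at each point of \(W\), the continuous function \(\lambda\) either vanishes or is bounded below by a fixed positive continuous function. As \(W\) is connected, one alternative holds throughout. By symmetry and efficiency \(\lambda(1/2,1/2,1/2)=1/6\), so \(t>0\) on \(W\).
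\end{proof}

\begin{prop}\label{prop:me}
If \(C(u,v)=uv\), then \(R=\ME\).
\end{prop}

\begin{proof}
On the total association domain \(R(w)=\Phi(\DD_w)=\ME(w)\) by Lemma~\ref{lem:cuts}. Let \(\max_iw_i<1\), so that at least two coordinates are positive. We claim that for some \(c\ge0\),
\begin{equation}\label{eq:proportional}
o_{ij}=cw_iw_j,\qquad i\ne j.
\end{equation}
It suffices to show that \(c_{ij}=o_{ij}/(w_iw_j)\) satisfies \(c_{ij}=c_{ik}\) for any three distinct agents \(i,j,k\) with positive associations. If \(U\) is population consistent, restrict to these agents and apply Lemma~\ref{lem:prop3}. If \(U\) is merger consistent, apply that lemma to the merged problem \(z=(w_i,w_j,U_w([N]\setminus\{i,j\}))\), whose constant is \(c_{ij}\). Put \(\rho=U_w([N]\setminus\{i\})=z_2+z_3-c_{ij}z_2z_3>0\). The overlap of the first agent with the union of the other two is
\[w_i+\rho-1=c_{ij}z_1z_2+c_{ij}z_1z_3-c_{ij}^2z_1z_2z_3=c_{ij}w_i\rho.\]
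Thus \(c_{ij}\) does not depend on \(j\), and \eqref{eq:proportional} follows. Also \(cw_i\le1\) for all \(i\), since \(o_{ij}\le w_j\).

\smallskip

If \(c=0\), then \eqref{eq:own} gives \(R(w)=w\), so \(\sum_iw_i=1\) and \(R(w)=\ME(w)\). If \(c>0\), the other agents are independent on the part of \(j\), with proportions \(cw_i\). So \eqref{eq:own} and nullity give
\[R_j(w)=\frac1c\sum\nolimits_{A\ni j}\frac{\DD_{cw}(S=A)}{|A|},\qquad j\in[N].\]
Efficiency now says that \(c=\DD_{cw}(S\ne\emptyset)\), and therefore \(R(w)=\ME(w)\).
\end{proof}

\subsection{The minimal overlap rule}\label{sec:mo}

Assume now that \(U\) is merger consistent and \(C(u,v)=\min\{u,v\}\). For \(w\in\Omega_N\) with \(N\ge2\), put
\[\sigma(A)=U_w(A)+U_w([N]\setminus A)-1,\qquad s_i=\sigma(\{i\}),\qquad p_i=w_i-s_i.\]
Thus \(\sigma(A)\) is the estimated part that \(A\) shares with outsiders, and \(p_i\) is the estimated private part of \(i\). These numbers are nonnegative, and \(s_i,p_i\) do not change when agents other than \(i\) merge.

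\begin{lem}\label{lem:chain}
The two largest of \(s_1,\dots,s_N\) are equal, and each \(s_i\) is continuous in \(w\). Moreover,
\begin{equation}\label{eq:cover}
U_w(A)=\max_{i\in A}s_i+\sum_{i\in A}p_i,\qquad\emptyset\ne A\subseteq[N],
\end{equation}
and \(R(w)\) is equal division in the model where \(i\) holds \([0,s_i]\) and a private part of size \(p_i\).
\end{lem}

\begin{proof}
For three agents, Lemma~\ref{lem:three} gives \(t=\min\{o_{jk},o_{jl}\}\) for every \(j\); when \(w_j=0\), both sides vanish. After relabeling, \(o_{12}\ge o_{13}=o_{23}=t\). Since \(s_j=o_{jk}+o_{jl}-t\), we get \((s_1,s_2,s_3)=(o_{12},o_{12},t)\). Hence \(o_{jk}=\min\{s_j,s_k\}\) and \(s_l\le\max\{s_j,s_k\}\) for all distinct \(j,k,l\). For general \(N\) and disjoint nonempty sets \(A,B\), merging \(A\), \(B\), and the rest into three agents gives
\begin{equation}\label{eq:ultra}
\begin{aligned}
U_w(A)+U_w(B)-U_w(A\cup B)&=\min\{\sigma(A),\sigma(B)\},\\
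\sigma(A\cup B)&\le\max\{\sigma(A),\sigma(B)\}.
\end{aligned}
\end{equation}
When \(A\cup B=[N]\), both relations hold by the definition of \(\sigma\). In particular, \(\sigma(A)\le\max_{i\in A}s_i\). Since \(s_j=\sigma([N]\setminus\{j\})\), the two largest \(s_i\) are equal.

\smallskip

By \eqref{eq:ultra}, \(o_{ij}=\min\{s_i,s_j\}\) for \(i\ne j\). The associations on the part of \(j\) are nested, because \(C\) is the overlap function of the scheme with \(I=\{0,1\}\). With \(n(y)=\#\{i:s_i>y\}\), formula \eqref{eq:own} and nullity give
\begin{equation}\label{eq:loss}
w_j-R_j(w)=\int_0^{s_j}\Big(1-\frac1{n(y)}\Big)dy.
\end{equation}
Summing over \(j\) yields
\begin{equation}\label{eq:excess}
\sum\nolimits_iw_i-1=\sum\nolimits_is_i-\max\nolimits_is_i.
\end{equation}
So the model in the statement has total size \(1\), and \eqref{eq:loss} says that \(R(w)\) is equal division in it.

\smallskip

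Label the agents in any order. For every \(k\), \eqref{eq:ultra} gives
\[\sum_{i\le k}w_i-U_w([k])=\sum_{m=2}^k\min\{\sigma([m-1]),s_m\}\le\sum_{m=2}^k\min\Big\{\max_{i<m}s_i,\,s_m\Big\}=\sum_{i\le k}s_i-\max_{i\le k}s_i,\]
where the inequality holds term by term. For \(k=N\) it is an equality by \eqref{eq:excess}. Hence it is an equality for every \(k\), which proves \eqref{eq:cover}.

\smallskip

Finally, the right side of \eqref{eq:loss} defines a continuous map \(s\mapsto\ell\) on the compact set of vectors in \([0,1]^N\) whose two largest coordinates are equal. The integrand is at least \(1/2\), so \(\ell\) and \(s\) are ordered in the same way. In increasing order, and with \(\ell_0=s_0=0\),
\[\ell_k-\ell_{k-1}=\frac{N-k}{N-k+1}(s_k-s_{k-1})\quad(1\le k<N),\qquad s_N=s_{N-1}.\]
Thus the map is injective and has a continuous inverse. Since \(w-R(w)\) is continuous, so is \(s\).
\end{proof}

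\begin{prop}\label{prop:mo}
If \(U\) is merger consistent and \(C(u,v)=\min\{u,v\}\), then \(R=\MO\).
\end{prop}

\begin{proof}
The case \(N=1\) is trivial. By Lemma~\ref{lem:chain} and \eqref{eq:nested}, it remains to prove that
\begin{equation}\label{eq:goal}
s_i<\max\nolimits_ks_k\quad\Longrightarrow\quad p_i=0.
\end{equation}
This is vacuous for \(N=2\). If it fails with \(s_i<s_j\), it still fails after all agents other than \(i,j\) merge. So let \(N=3\) and \(w_3=\min_iw_i\).

\smallskip

\emph{Case 1: \(w_3\ge w_1+w_2-1\).} Put \(\tau=(\sum_iw_i-1)/2\). The numbers \(w_i-\tau\) are nonnegative and add up to \(1-\tau\). Consider the problem with \(n\ge3\) agents, each with association \(\tau+(1-\tau)/n\). Their shared parts are equal by relabeling, so they equal \(\tau\) by \eqref{eq:excess}. Merge these agents into three groups of sizes \(n_1,n_2,n_3\ge1\). By \eqref{eq:cover}, the merged problem has associations \(\tau+(1-\tau)n_i/n\), and all three of its shared parts equal \(\tau\). Such problems approximate \(w\). By continuity \(s_1=s_2=s_3\) at \(w\), so \eqref{eq:goal} holds.

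\smallskip

\emph{Case 2: \(w_3<w_1+w_2-1\).} Here \(\min\{s_1,s_2\}=o_{12}>w_3\ge s_3\), so \(s_1=s_2\), and we must show that \(p_3=0\). This is clear if \(w_3=0\). Otherwise take an integer \(m\ge1/w_3\), and consider the problems
\[w(\xi)=(\xi,w_2,\underbrace{w_3,\dots,w_3}_{m})\in\Omega_{m+2},\qquad0\le\xi\le w_1.\]
Let \(A\) consist of all agents except the second and the last. The function \(f(\xi)=U_{w(\xi)}(A)\) is continuous by Lemma~\ref{lem:chain}, and \(f(w_1)\ge w_1\). In \(w(0)\), the shared part of the second agent is at most the largest of the other shared parts, hence at most \(w_3\). Therefore
\[f(0)\le U_{w(0)}\big([m+2]\setminus\{2\}\big)\le1-w_2+w_3<w_1.\]
Choose \(\xi\) with \(f(\xi)=w_1\). Merging \(A\) turns \(w(\xi)\) into \(w\), so \(p_3\) is the private part of the last agent in \(w(\xi)\). The last \(m\) agents have equal private parts, whose sum is at most \(1\) by \eqref{eq:cover}. Thus \(p_3\le1/m\) for all large \(m\), and \(p_3=0\).
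\end{proof}

\subsection{The characterizations}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main:two}]
Both rules have the stated properties by Proposition~\ref{prop:exist}. Conversely, let \(R\) have them, with a merger consistent \(U\). By Lemma~\ref{lem:bilateral}, \(R\) is resource consistent on the total association domain with respect to a function \(C\) for which \(\oplus\) is associative. By Proposition~\ref{prop:commute} and Theorem~\ref{thm:coherent}, \(C\) comes from a rounding scheme. By Corollary~\ref{cor:two}(2) it is the product or the minimum, and Propositions~\ref{prop:me} and~\ref{prop:mo} give \(R=\ME\) or \(R=\MO\).
\end{proof}

Population consistency leaves room for further rules.

\begin{exm}\label{exm:continuum}
Fix \(0<a<1\), and let \(\QQ\) be the coherent system of the scheme with \(I=[0,a]\cup\{1\}\). Let \(\mathcal M\) consist of the models \(\QQ_r(\,\cdot\mid S\ne\emptyset)\), \(r\ne0\), and the models supported on singletons. By coherence it is closed under restrictions and conditioning. It is compact because \(\QQ_r=\DD_r\) near \(r=0\). If \(w_1=\max_iw_i\), then
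\[\QQ_{cw}(S=\emptyset)=(1-cw_1)\prod\nolimits_{i\ge2}\big(1-\min\{cw_i,a\}\big),\qquad0\le c\le1.\]
This is a product of nonnegative, nonincreasing, convex functions of \(c\), so it is convex. As in the proof of Proposition~\ref{prop:exist}, the equation \(c=\QQ_{cw}(S\ne\emptyset)\) has exactly one solution in \((0,1]\) when \(\sum_iw_i>1\). Hence \(\mathcal M\) contains exactly one admissible model for every \(w\), and Lemma~\ref{lem:family} applies. By \eqref{eq:reveal} the resulting rule determines \(C\), hence \(I\), so different values of \(a\) give different rules.
\end{exm}

\begin{proof}[Proof of Theorem~\ref{main:smooth}]
Example~\ref{exm:continuum} gives a continuum of rules. The max-entropy rule has the stated properties by Proposition~\ref{prop:exist}, and it is smooth at ties by \eqref{eq:reveal} with \(C(u,v)=uv\). Conversely, let \(R\) have these properties and be smooth at ties. As above, its overlap function comes from a rounding scheme. By \eqref{eq:reveal} and Corollary~\ref{cor:two}(1) it is the product, so \(R=\ME\) by Proposition~\ref{prop:me}.
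\end{proof}

\appendix

\section{The de Finetti representation}\label{app:definetti}

We derive \eqref{eq:mixture} for a coherent system. By property (1) and Kolmogorov's extension theorem, there are indicators \(X_{u,m}\), for \(u\in[0,1]\) and \(m\ge1\), such that \(X_{u_1,m_1},\dots,X_{u_k,m_k}\) have joint distribution \(\QQ_{(u_1,\dots,u_k)}\) whenever the pairs \((u_i,m_i)\) are distinct. Put \(F_n(u)=\frac1n\sum_{m\le n}X_{u,m}\). For \(n\le n'\),
\[\EE[F_n(u)F_{n'}(u)]=C(u,u)+\frac{u-C(u,u)}{n'},\]
so \(F_n(u)\) converges in \(L^2\) to some \(F(u)\) with values in \([0,1]\). Replace \(F\) by \(F_n\) on the right side of \eqref{eq:mixture} and expand. The result is an average over \((m_1,\dots,m_k)\in[n]^k\), in which every tuple with distinct entries contributes \(\QQ_u(X=x)\). The proportion of the other tuples tends to zero, and letting \(n\to\infty\) gives \eqref{eq:mixture}.

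\section{The joint distribution of the thresholds}\label{app:thresholds}

We complete the proof of Theorem~\ref{thm:coherent}, with the variables \(V_g\) of Lemma~\ref{lem:gaps}. A \emph{box} is an event of positive probability which says that finitely many thresholds lie in given intervals. For \(g=(a,b)\) and \(u=a+s(b-a)\),
\[\one_{\{V_g\le s\}}=\lim_{n\to\infty}\Big(\frac{F(u)}b\Big)^n,\qquad\one_{\{V_g>s\}}=\lim_{n\to\infty}\Big(\frac{1-F(u)}{1-a}\Big)^n.\]
So the indicator \(B\) of a box is a bounded limit of positive multiples of monomials. Since \(C\) is continuous, \eqref{eq:tilt} holds for \(B\).

\smallskip

Fix distinct gaps \(g,h\). Let \(\mu\) be the distribution of \((V_g,V_h)\), and let \(K\) be its distribution function. Substituting \eqref{eq:round} in \eqref{eq:tilt} gives, for every box,
\begin{equation}\label{eq:copula}
\PP_B(V_g\le s,\,V_h\le t)=K\big(\PP_B(V_g\le s),\,\PP_B(V_h\le t)\big).
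\end{equation}
Thus under \(\PP_B\) the pair has continuous marginals and copula \(K\). Call two points of the square \emph{concordant} if one exceeds the other in both coordinates. For continuous marginals, the probability that two independent samples are concordant depends only on the copula. So it has the same value \(p\) under every \(\PP_B\).

\smallskip

Draw two independent points from \(\mu\), and consider the axis-parallel rectangle that they span, recorded by its four endpoints. Let \(\nu_+\) and \(\nu_-\) be its distribution restricted to the event of concordance and to its complement. For a closed rectangle \(\Gamma\), the set of rectangles contained in \(\Gamma\) has \(\nu_+\)-measure \(p\mu(\Gamma)^2\) and \(\nu_-\)-measure \((1-p)\mu(\Gamma)^2\). These sets, with the empty set, form a generating \(\pi\)-system that contains the whole space. Hence \((1-p)\nu_+=p\nu_-\). In particular, for intervals \(J\) to the left of \(J'\) and \(L\) to the left of \(L'\),
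\begin{equation}\label{eq:odds}
(1-p)\,\mu(J\times L)\,\mu(J'\times L')=p\,\mu(J\times L')\,\mu(J'\times L).
\end{equation}

\smallskip

If \(p=1\), take \(J=L=[0,s]\), with complements \(J',L'\). The two measures on the right are equal because the marginals are uniform, so both vanish. As \(s\) is arbitrary, \(V_h=V_g\). If \(p=0\), the same argument on the left side, with \(J=[0,s]\) and \(L=[0,1-s]\), gives \(V_h=1-V_g\).

\smallskip

If \(0<p<1\), fix \(L=[0,x]\) and \(L'=(x,1]\). For a nondegenerate interval \(J\), put \(\rho(J)=\mu(J\times L)/\mu(J\times L')\in[0,\infty]\). Then \eqref{eq:odds} reads \(\rho(J)=\kappa\rho(J')\) with \(\kappa=p/(1-p)\). Split \([0,1]\) into consecutive nondegenerate intervals \(J_1=[0,s]\), \(J_2\), \(J_3\). We get
\[\rho(J_1)=\kappa\rho(J_3)=\rho(J_2),\qquad\rho(J_2)=\rho(J_1)/\kappa=\rho(J_3).\]
So the conditional probability of \(\{V_h\le x\}\) is the same on the three intervals, and \(K(s,x)=sx\). By \eqref{eq:copula}, \(V_g\) and \(V_h\) are then independent given any box.

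\smallskip

Call two gaps equivalent if their thresholds are equal or add up to \(1\), and choose one threshold \(Z_k\) from each class. Any two of the chosen variables are independent given any box. For \(m<n\) and intervals \(J_k\), this gives
\[\PP\big(Z_n\in J_n\mid Z_k\in J_k\text{ for }k\le m\big)=\PP\big(Z_n\in J_n\mid Z_k\in J_k\text{ for }k\le m-1\big)\]
whenever the first condition has positive probability. Removing the conditions one at a time shows that the \(Z_k\) are mutually independent. Every \(V_g\) equals some \(Z_k\) or \(1-Z_k\), as Definition~\ref{dfn:rounding} requires.

\end{document}
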